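\documentclass{article}
\usepackage{fullpage,lmodern,mathtools,parskip,booktabs,enumerate}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\rv}[1]{\mathbf{#1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{\scshape The Erd\H{o}s--R\'enyi random graph conditioned on having no induced four-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by the phase transition of the random cluster graph, we study the \ER\ graph conditioned on having no induced four-cycle, and the uniform distribution on such graphs with $n$ vertices and $m$ edges. Morris, Samotij and Saxton proved that these graphs pass from a disordered state to a nearly split one, and located the change up to polylogarithmic factors. We determine the phase diagram. With high probability, the edit distance to the nearest split graph is $\min\{m,m_1\}+o(m)$, where $m_1=(n^4\log n/24)^{1/3}$. The edges in excess of $m_1$ condense around a single clique, and this condensate coexists with a disordered graph on the other vertices. We find the size of the condensate, show that it jumps at a second sharp threshold, and count the graphs above $m_1$ up to a factor $\e^{o(m)}$. The conditioned \ER\ graph skips the coexistence phase. It has a first-order transition at $p_c=(\log n)^{7/6}/(72n)^{1/3}$, where its number of edges is multiplied by $\frac12\log n$.

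\smallskip
\noindent{\footnotesize\textbf{AMS-MSC 2020}: 05C80; 05C30; 60F10; 82B26}
\end{abstract}

\tableofcontents

\section{Introduction}

Forbidding a small induced subgraph is a local constraint on a network, but it can force global structure. A basic way to study this effect is to condition an \ER\ (ER) graph on the constraint, and to ask at which density the structure appears and how it forms.

G\"osgens, L\"uchtrath, Magnanini, Noy and de Panafieu~\cite{GLMNP} answered these questions for the \emph{random cluster graph}, in which the induced path on three vertices is forbidden. They were led to this model by community detection. Its cliques are small for $p\le 1/2$, while for $p>1/2$ one clique takes all the vertices. The analysis rests on an explicit generating function, which is available because the constraint is very rigid: two non-adjacent vertices have no common neighbour.

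In this work we ask only that the common neighbours of two non-adjacent vertices form a clique. Equivalently, we forbid the induced four-cycle $C_4$. This allows two very different kinds of graphs. The first are the $C_4$-free graphs, which have no four-cycle at all. The second are the \emph{split graphs}, which consist of a clique, an independent set and arbitrary edges between the two. Pr\"omel and Steger~\cite{PS} proved that almost all graphs without an induced $C_4$ are split, and van der Poel~\cite{vdP} treats every fixed edge density.

The sparse case was taken up by Morris, Samotij and Saxton~\cite{MSS}, who developed an asymmetric container lemma for the purpose. They proved that a typical such graph with $m$ edges is far from split if $n\ll m\ll n^{4/3}(\log n)^{1/3}$, and close to split if $n^{4/3}(\log n)^4\le m\ll n^2$. They deduced that the conditioned ER graph has $n^{4/3}(\log n)^{\bigO(1)}$ edges for $n^{-2/3}\le p\le n^{-1/3}(\log n)^4$, with a transition at $p=n^{-1/3+o(1)}$. They did not expect their method to give the correct power of the logarithm. The position and the nature of the transition were thus left open.

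We determine both. In particular, the typical graph is close to split as soon as $m\gg n^{4/3}(\log n)^{1/3}$, which closes the gap in~\cite{MSS}. The mechanism is condensation. The disordered phase saturates at an explicit number $m_1$ of edges, and the further edges form a split graph that at first occupies only $o(n)$ vertices.

Related work concerns graphs with no four-cycle at all. Kleitman and Winston~\cite{KW} counted them by adding one vertex at a time, and the sparse case was studied in~\cite{KKS,MS}. Recently, Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS1,JPPS2} and Kwan and Pham~\cite{KP} obtained logarithmic asymptotics for the probability of avoiding a non-induced subgraph in the critical regime, which for $C_4$ is $p=\Theta(n^{-2/3})$. Our formula for the disordered phase is of the same Lambert $W$ type. However, we need it for the induced problem, for $p$ up to and beyond $n^{-1/3}$, and with an error of $o(1)$ per edge when the main term is $\Theta(\log n)$ per edge.

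Three of our tools adapt known ideas. The vertex exposure and Lemma~\ref{lem:KW} follow~\cite{KW}. The proof of Lemma~\ref{lem:packing} uses a localisation process of the kind studied in~\cite{CE}, and is related in spirit to the entropy method of~\cite{KS}. The reweighting in Lemma~\ref{lem:lower} is a sequential form of Johansson's nibble~\cite{Joh}. The only specialised results used without proof are stated in Section~\ref{sec:cited}.

The results are stated in Section~\ref{sec:main} and discussed in Section~\ref{sec:discussion}. Section~\ref{sec:tools} introduces the partition functions and two counting lemmas. Section~\ref{sec:gas} treats graphs with small degrees, and Section~\ref{sec:hubs} separates off the vertices of large degree. We apply these estimates to $p<p_c$ in Section~\ref{sec:sub}, to $p>p_c$ in Section~\ref{sec:super}, and to a prescribed number of edges in Section~\ref{sec:uniform}. Appendix~\ref{sec:nomenclature} collects the notation.

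\subsection{Main results}\label{sec:main}

Let $\F_n$ be the set of graphs on $\{1,\dots,n\}$ with no induced $C_4$, and let $\F_{n,m}$ consist of those with $m$ edges. We write $\rv{G}_{n,p}$ for the ER graph conditioned on belonging to $\F_n$, and $\rv{M}_{n,p}$ for its number of edges. A uniform element of $\F_{n,m}$ is denoted by $\rv{U}_{n,m}$. The numbers of edges of a graph $G$, inside a set $X$, and between two disjoint sets are $m(G)$, $m(X)$ and $m(K,B)$. The notation $\tilde\bigO$ hides powers of $\log n$, and w.h.p.\ means with probability tending to one. Define
\[
m_1=\Big(\frac{n^4\log n}{24}\Big)^{1/3},\qquad
\Phi_*=\frac{m_1\log n}{4},\qquad
m_2=\rho_c\Phi_*,\qquad
p_c=\frac{(\log n)^{7/6}}{(72n)^{1/3}},
\]
where
\[
\rho_c=\max_{0<\alpha<1}\frac{(1-\alpha)^{4/3}}{\log(1/\alpha)}\approx0.577 .
\]
We state the results in the ranges of $m$ and $p$ left open by~\cite{MSS}. Table~\ref{tab:results} summarises them.

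\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{cccc}
\toprule
\textbf{Regime}&\textbf{\# Edges}&\textbf{Distance to split}&\textbf{\# Vertices in the condensate}\\
\midrule
$m\le m_1$&$m$&$m-o(m)$&no condensate\\
$m_1<m<m_2$&$m$&$m_1+o(m)$&$\sim\alpha_mn$\\
$m>m_2$&$m$&$o(m)$&$\sim n$\\
\midrule
$p<p_c$&$\sim\big(n^4W(3n^2p^3)/24\big)^{1/3}$&&\\
$p>p_c$&$\sim3n^2p^2/\log n$&$o(\rv{M}_{n,p})$&$\sim n$\\
\bottomrule
\end{tabular}
\caption{The phase diagram. A strict inequality means that the two sides differ by a factor of at least $1+\varepsilon$, and $W$ is the Lambert function.}
\label{tab:results}
\end{table}

\paragraph{Distance to the split graphs.}
Let $s(G)$ be the least number of edges that must be added or deleted to make $G$ a split graph.

\begin{theorem}[Emergence of the split structure]\label{thm:distance}
Let $n^{4/3}\le m\le n^{4/3}(\log n)^4$. Then w.h.p.
\[
s(\rv{U}_{n,m})=\min\{m,m_1\}+o(m).
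\]
\end{theorem}

Up to $m_1$, the best way to make the graph split is thus essentially to delete all its edges. Beyond $m_1$, the proportion that has to be deleted is $m_1/m+o(1)$.

\paragraph{The condensate.}
Consider a partition $(K,B,X)$ of the vertices of a graph with $m$ edges. An edge is \emph{stray} unless it lies inside $K$, between $K$ and $B$, or inside $X$. We call the partition a \emph{condensate decomposition} if
\begin{itemize}
\item $K$ is a clique and there are $o(m)$ stray edges;
\item $m(K,B')=\frac{|B'|}{|B|}m(K,B)+o(m)$ uniformly over $B'\subseteq B$;
\item the graph induced on $X$ has maximum degree $\tilde\bigO(n^{1/3})$.
\end{itemize}
The \emph{condensate} is $K\cup B$. The second condition says that its edges are evenly spread over $B$.

\begin{theorem}[Size of the condensate]\label{thm:condensate}
Fix $\varepsilon>0$. Let $(1+\varepsilon)m_1\le m\le n^{4/3}(\log n)^4$ with $|m-m_2|\ge\varepsilon m_2$. Then w.h.p.\ $\rv{U}_{n,m}$ has a condensate decomposition with
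\[
|K|\sim\sqrt{\frac{3(m-m_1)}{\log n}},\qquad m(K,B)\sim m-m_1,\qquad |B|\sim\alpha_mn,
\]
where $\alpha_m$ is as follows.
\begin{enumerate}[(i)]
\item If $m<m_2$, then $\alpha_m$ is the smaller solution in $(0,1)$ of
\[
\alpha(1-\alpha)^{1/3}=\frac{3(m-m_1)}{m_1\log n}.
\]
\item If $m>m_2$, then $\alpha_m=1$.
\end{enumerate}
\end{theorem}

For example, at $m=2m_1$ half of the edges are concentrated on about $3n/\log n$ vertices. At $m_2$ the condensate jumps from about $58\%$ of the vertices to almost all of them. The proof also yields an enumeration formula.

\begin{theorem}[Number of graphs]\label{thm:count}
Under the assumptions of Theorem~\ref{thm:condensate},
\[
\log|\F_{n,m}|=m_1\log\frac{\e n^2}{2m_1}-\frac{m_1\log n}{3}+\Phi_*(1-\alpha_m)^{4/3}
+\frac{m-m_1}{2}\log\frac{3\e\,\alpha_m^2n^2}{(m-m_1)\log n}+o(m).
\]
\end{theorem}

\paragraph{The conditioned ER graph.}
Let $W$ be the inverse of $x\mapsto x\e^x$ on $[0,\infty)$, and put
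\begin{equation}\label{eq:defs}
d(n,w)=\Big(\frac{nW(3n^2w^3)}{3}\Big)^{1/3},\qquad
\Phi(n,w)=\frac{n\,d(n,w)}{2}+\frac{3\,d(n,w)^4}{8},\qquad
\Psi(n,w)=\frac{n^2w^2}{2\log(1/w)}.
\end{equation}
Let $\pi_{n,p}$ be the probability that the ER graph has no induced $C_4$.

\begin{theorem}[First-order phase transition]\label{thm:ER}
Fix $\varepsilon>0$.
\begin{enumerate}[(i)]
\item If $n^{-2/3}\le p\le(1-\varepsilon)p_c$, then w.h.p.\ $\rv{M}_{n,p}\sim n\,d(n,p)/2$. Moreover,
\[
\log\pi_{n,p}=\binom n2\log(1-p)+\Phi(n,p)+o\big(n\,d(n,p)\big).
\]
\item If $(1+\varepsilon)p_c\le p\le n^{-1/3}(\log n)^4$, then w.h.p.\ $\rv{M}_{n,p}\sim3n^2p^2/\log n$, and $\rv{G}_{n,p}$ has a condensate decomposition with $|K|\sim3np/\log n$, $|B|\sim n$ and $m(K,B)\sim\rv{M}_{n,p}$. Moreover,
\[
\log\pi_{n,p}=\binom n2\log(1-p)+(1+o(1))\Psi(n,p).
\]
\end{enumerate}
\end{theorem}

We prove Part~(i) in Section~\ref{sec:sub} and Part~(ii) in Section~\ref{sec:super}. Theorems~\ref{thm:distance}--\ref{thm:count} are proved in Section~\ref{sec:uniform}.

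\subsection{Comparison with the random cluster graph}\label{sec:discussion}

As in the random cluster graph, the transition in Theorem~\ref{thm:ER} is a competition between a disordered phase and one large clique. Here the clique has only about $n^{2/3}$ vertices, and its cost is repaid by the freedom with which the other vertices attach to it. At $p_c$ the number of edges jumps from $m_1$ to $2\Phi_*$. Since $m_2<2\Phi_*$, the whole coexistence phase lies inside this jump. Theorem~\ref{thm:distance} therefore cannot be read off from Theorem~\ref{thm:ER} by tuning $p$.

The value of $m_1$ has a simple heuristic explanation. In a disordered graph with average degree $d=n^{1/3+o(1)}$, a pair of vertices closes no four-cycle with probability about $\exp(-d^3/n)$. One more edge then adds about $\frac23\log n-d^3/n$ to the entropy. An edge of a split graph adds about $\frac13\log n$, and the two agree when $nd/2=m_1$.

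This heuristic does not explain why the excess edges form a split graph. The $C_4$-free blow-ups of Morris and Saxton~\cite{MS} also have entropy $(\frac13+o(1))\log n$ per edge. Excluding such competitors requires the finer estimates of Propositions~\ref{prop:gas} and~\ref{prop:decouple}, which are the core of the paper.

We do not determine the size of the condensate for $m\sim m_2$, or the behaviour for $p\sim p_c$.

\section{Partition functions and counting tools}\label{sec:tools}

\subsection{Partition functions}

From now on, $L=\log n$ and $\nu=n^{1/3}$. The open and closed neighbourhoods of $v$ are $N(v)$ and $N[v]$. With $w=p/(1-p)$,
\[
\P(\rv{G}_{n,p}=G)=\frac{w^{m(G)}}{Z_n(w)},\qquad
\pi_{n,p}=(1-p)^{\binom n2}Z_n(w),\qquad\text{where}\quad
Z_n(w)=\sum_{G\in\F_n}w^{m(G)}.
\]
We call $w^{|I|}$ the \emph{weight} of a set $I$. The weight of a family is the sum of the weights of its members. The \emph{Gibbs measure} on a family picks a member with probability proportional to its weight.

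We bound the weight of a family by revealing its members in stages. If, whatever has been revealed before, the options at stage $i$ have weight at most $c_i$, then the family has weight at most $\prod_ic_i$. Similarly, testing at most $j$ adaptively chosen pairs contributes a factor of at most $(1+w)^j$. Factors $n^{\bigO(n)}=\e^{o(\nu^4)}$ are always negligible.

The function $\Phi$ of~\eqref{eq:defs} satisfies
\begin{equation}\label{eq:legendre}
\Phi(n,w)=\max_{j>0}\{\varphi(j)+j\log w\},\qquad \varphi(j)=j\log\frac{\e n^2}{2j}-\frac{2j^4}{n^4}.
\end{equation}
The maximum is at $j=nd/2$, where $d=d(n,w)$ solves $\Lambda:=d^3/n=\log(nw/d)$. Differentiation gives
\[
\frac{\partial\Phi}{\partial\log w}=\frac{nd}2,\qquad
\frac{\partial\log d}{\partial\log w}=\frac1{1+3\Lambda},\qquad
\frac{\partial\Phi}{\partial n}=\frac{d(\Lambda+2)}2 .
\]
Also, $\Phi(n,w)/n=d(\frac12+\frac38\Lambda)$ increases with $n$. We set $\Phi(0,w)=0$. If $w=\nu^{-1}L^{\bigO(1)}$, then $\Lambda=L/3+\bigO(\log L)$, so that $nd/2=m_1(1+\bigO(\log L/L))$. For such $w$ it follows that, uniformly in $0\le\alpha\le1$,
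\begin{align}
\Phi(n,w)&=\varphi(m_1)+m_1\log w+o(m_1)\sim\Phi_*,\label{eq:linear}\\
\Phi((1-\alpha)n,w)&=\Phi(n,w)-\Phi_*\big(1-(1-\alpha)^{4/3}\big)+o(\alpha\Phi_*).\label{eq:volume}
\end{align}
For every $w$ and $|s|\le1$ we have
\begin{equation}\label{eq:tilt}
\Phi(n,\e^sw)-\Phi(n,w)=(s+\bigO(s^2))\,nd/2 .
\end{equation}
Suppose that a family has weight $\exp(\Phi(n,\e^sw)+o(nd))$ at $\e^sw$ for all small fixed $s$. Then~\eqref{eq:tilt} and the exponential Markov inequality show that its Gibbs measure at $w$ has $(1+o(1))nd/2$ edges w.h.p.

\subsection{Two results from the literature}\label{sec:cited}

Farber~\cite{Far} proved that a graph in $\F_n$ has $\bigO(n^2)$ maximal cliques.

By~\cite[Corollary~1.3]{MSS}, w.h.p.\ $\rv{M}_{n,p}=n^{4/3}(\log n)^{\bigO(1)}$ whenever $n^{-2/3}\le p\le n^{-1/3}(\log n)^4$. There are at most $h^{2j}$ graphs with $h$ vertices and at most $j$ edges. We can therefore fix a constant $c\ge10$ such that, with $T=L^c$, the following hold. In this range of $p$, w.h.p.\ $\rv{G}_{n,p}$ belongs to
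\[
\F_n^*=\{G\in\F_n:m(G)\le\nu^4T\},
\]
and
\begin{equation}\label{eq:crude}
\log Z_h(T/\nu)\le\log Z_h(h^{-1/3})\le Th^{4/3}\qquad\text{for }1\le h\le n/T^3 .
\end{equation}

\subsection{Counting packings}

Let $(J_u)_{u\in U}$ be subsets of a finite set $Y$. A set $I\subseteq U$ is a \emph{packing} if the sets $J_u$, $u\in I$, are pairwise disjoint. The first lemma is the Kleitman--Winston argument.

\begin{lemma}\label{lem:KW}
Suppose that $|U|\le n$, that $|J_u|\ge k\ge1$, and that $|J_u\cap J_{u'}|\le\mu$ for $u\ne u'$, where $\mu\ge1$. Let $H$ be a graph on $U$ of maximum degree at most $D$. For $w\le1$, the sets $I\subseteq U$ in which $J_u\cap J_{u'}=\emptyset$ for all distinct non-adjacent $u,u'\in I$ have total weight at most
\[
\exp\Big(\bigO\Big(L+\frac{|Y|}{k^2}\big(\mu L^2+wk+w\mu D\big)\Big)\Big).
\]
\end{lemma}
\begin{proof}
We may assume that $|J_u|=k$. Say that distinct $u,u'$ conflict if they are non-adjacent and their sets meet. For $C\subseteq U$, the Cauchy--Schwarz inequality gives $\sum_{u,u'\in C}|J_u\cap J_{u'}|\ge|C|^2k^2/|Y|$. Equal or adjacent pairs contribute at most $|C|(k+\mu D)$. So if $|C|\ge R:=2|Y|(k+\mu D)/k^2$, some element of $C$ conflicts with at least $\beta|C|$ others, where $\beta=k^2/(2\mu|Y|)$.

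Start with $C=U$. While $|C|\ge R$, remove the first such element. If it lies in $I$, record it and also remove the elements that conflict with it. At most $\lceil L/\beta\rceil$ elements are recorded. They determine the final $C$, which contains the rest of $I$. Hence the weight is at most $(n+1)^{\lceil L/\beta\rceil}\e^{wR}$.
\end{proof}

The second lemma is sharper, but it needs small weights.

\begin{lemma}\label{lem:packing}
Give $u\in U$ the weight $w_u\in(0,\lambda]$, and let $Z$ be the sum of $\prod_{u\in I}w_u$ over all packings $I$. Suppose that $\kappa\ge0$ satisfies
\[
\sum_{u,u'\in U}x_ux_{u'}\big(|J_u\cap J_{u'}|-1\big)_+\le\kappa\sum_{u\in U}x_u\qquad\text{for all }x\in[0,\lambda]^U.
\]
Then, for every $a\ge0$,
\[
\log Z\le\e^{\kappa}\sum_{u\in U}w_u\e^{-a|J_u|}+\frac{a^2|Y|}{2}.
\]
\end{lemma}
\begin{proof}
We may assume that $Y\neq\emptyset$. For a packing $I$ and $t\in[0,1]$, let $Z(I,t)$ be the sum of $\prod_{u\in I'\setminus I}(1-t)w_u$ over the packings $I'\supseteq I$. If $u\notin I$ and $I+u$ is a packing, put $x_u(I,t)=w_uZ(I+u,t)/Z(I,t)$. Otherwise put $x_u(I,t)=0$. Then $x_u\le w_u$, and
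\begin{equation}\label{eq:ident}
\partial_t\log Z(I,t)=-\sum_ux_u(I,t),\qquad
x_u(I,t)\,x_{u'}(I+u,t)=x_{u'}(I,t)\,x_u(I+u',t).
\end{equation}
Let $I_t$ be the Markov process that starts from $\emptyset$ and adds $u$ at rate $x_u=x_u(I_t,t)$. Since $Z(I,1)=1$, differentiating $\E\log Z(I_t,t)$ gives
\[
\log Z=\int_0^1\psi(t)\,dt,\qquad \psi(t)=\E\sum_u\phi_u(x_u),\qquad \phi_u(x)=x\log\frac{\e w_u}{x}.
\]
By~\eqref{eq:ident}, the drift of $x_u$ cancels its mean jump, so $x_u$ is a martingale. Write $\bar x_u$ for its mean and $x_u'$ for its value after $u'$ is added. Then
\[
\psi'(t)=\E\sum_{u:\,x_u>0}\ \sum_{u'}x_{u'}\big[\phi_u(x_u')-\phi_u(x_u)-\phi_u'(x_u)(x_u'-x_u)\big].
\]
Each bracket is non-positive by concavity. If $J_u\cap J_{u'}\ne\emptyset$, then $x'_u=0$ and the bracket equals $-x_u$. The assumption and the inequalities of Cauchy--Schwarz and Jensen now give
\[
\psi'(t)\le\kappa\sum_u\bar x_u-\E\sum_{y\in Y}\Big(\sum_{u:\,y\in J_u}x_u\Big)^2
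\le\kappa\sum_u\bar x_u-\frac1{|Y|}\Big(\sum_u\bar x_u|J_u|\Big)^2
\le\sum_u\bar x_u\big(\kappa-2a|J_u|\big)+a^2|Y|.
\]
Therefore $\log Z\le\sum_u\big[\phi_u(\bar x_u)+\bar x_u(\kappa/2-a|J_u|)\big]+a^2|Y|/2$. We conclude by using $\phi_u(x)+sx\le w_u\e^s$.
\end{proof}

\section{Asymptotics of the partition function for small degrees}\label{sec:gas}

Fix $b\ge2$ and let $\Delta=\nu L^b$. Let $\B_n$ consist of the graphs in $\F_n$ with maximum degree at most $\Delta$, and let $Z_n^\Delta(w)$ be its weight. In this section, $w=\Omega(n^{-2/3})$ and $w\le\nu^{-1}L^5$.

\begin{proposition}\label{prop:gas}
Let $d=d(n,w)$.
\begin{enumerate}[(i)]
\item If $w\le\nu^{-1}L^{7/4}$, then $\log Z_n^\Delta(w)=\Phi(n,w)+o(nd)$.
\item In the whole range, $\log Z_n^\Delta(w)\le\Phi(n,w)+\bigO\big(n(\nu L^{2/3}+\sqrt{nw})\log L\big)$.
\end{enumerate}
\end{proposition}

Since $b$ is arbitrary, the proposition also applies to $n'$ vertices with the same $\Delta$, for $n/L\le n'\le n$. In the coexistence phase, we will need Part~(i) for $w$ of order $\nu^{-1}L^{5/3}$.

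\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
If $w\le\nu^{-1}L^{-6}$, then $\log Z_n^\Delta(w)\ge\Phi(n,w)-o(nd)$.
\end{lemma}
\begin{proof}
We build a random graph $G$ by treating the pairs of vertices in a fixed order. Each pair $f$ carries a value $x_f$, initially $q=d/n\le w$. Two pairs \emph{conflict} if they lie on a four-cycle whose other two edges are in the current graph. An untreated pair is \emph{frozen} if its value exceeds $\e w$. The process \emph{halts} once the graph has a vertex of degree at least $\nu L$, or two vertices joined by at least $L^2$ paths of length three.

At the turn of $f$, nothing happens if $f$ is frozen or the process has halted. Otherwise we add $f$ with probability $x_f$ and \emph{update} each later unfrozen pair $g$ that conflicts with $f$. Its value becomes $0$ if $f$ was added, and $x_g/(1-x_f)$ if not. We then replace $x_f$ by the indicator that $f$ was added. Each value is a martingale, and the final graph is $C_4$-free and lies in $\B_n$.

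\textbf{Products of values.}
Before the process halts, only $\bigO(\nu L^3)$ pairs $f$ conflict with both of two distinct pairs $g=uv$ and $g'=u'v'$. There are three cases.
\begin{itemize}
\item If $f$ is disjoint from both, then one of its ends is the unique common neighbour of two distinct vertices of $g\cup g'$, and the other is a neighbour of $g$. This gives $\bigO(\nu L)$ choices.
\item If $f$ meets exactly one of them, its other end is a neighbour of the other pair. This again gives $\bigO(\nu L)$ choices.
\item If $f$ meets both and is not contained in $g\cup g'$, we may assume that $u=u'$ and $f=uy$. There are then paths $vzy$ and $v'z'y$. The cases $z=z'$, $z=v'$ and $z'=v$ give $\bigO(\nu L)$ choices. Otherwise $zyz'v'$ is a path of length three from $N(v)$ to $v'$, and there are at most $\nu L^3$ of these.
\end{itemize}
Let $F$ be a set of pairs, and suppose that $j$ of them are updated at the turn of $f$. If $j=0$ or $f\in F$, the conditional mean of $\prod_{g\in F}x_g$ does not increase. Otherwise it is multiplied by $(1-x_f)^{1-j}\le\exp(\bigO(w)\binom j2)$. Conflicts persist as the graph grows, so the sum of $\binom j2$ over all turns is $\bigO(\nu L^3|F|^2)$. Hence, at every time,
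\begin{equation}\label{eq:product}
\E\prod_{g\in F}x_g\le q^{|F|}\exp\big(\bigO(L^{-3}|F|^2)\big).
\end{equation}
In particular, $\P(F\subseteq G)\le2q^{|F|}$ for $|F|=\bigO(L)$. In a $C_4$-free graph, the paths of length three between two given vertices are edge-disjoint. Since $nq=\bigO(\nu L^{1/3})$ and $n^2q^3\le L$, factorial moments of order $\lceil L\rceil$ show that the process halts with probability $o(n^{-2})$.

\textbf{Entropy.}
Let $y_g$ be the value of $g$ just before its turn. The Gibbs variational principle bounds $\log Z_n^\Delta(w)$ from below by the entropy of $G$ plus $\E\,m(G)\log w$. A coin with bias $y$ has entropy at least $y\log(\e/y)-y^2$. Frozen pairs have $y_g\log(\e w/y_g)\le0$, and this expression never exceeds $w$. Consequently,
\[
\log Z_n^\Delta(w)\ge\sum_g\E\Big[y_g\log\frac{\e w}{y_g}\Big]-o(nd)
=\frac{nd}2\log\frac{\e nw}{d}-\sum_g\E\Big[y_g\log\frac{y_g}{q}\Big]-o(nd).
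\]
An update of $g$ at the turn of $f$ raises the conditional mean of $x_g\log(x_g/q)$ by $-x_g\log(1-x_f)=(1+\bigO(w))x_fx_g$. It requires a four-cycle whose last two pairs are $f$ and $g$ and whose other two pairs have value $1$. There are at most $n^4/8$ four-cycles. By~\eqref{eq:product}, the last sum is thus at most $(1+\bigO(L^{-3}))d^4/8=d^4/8+o(nd)$. The claim follows from~\eqref{eq:legendre}.
\end{proof}

\subsection{Removable edges}

Deleting an edge can create an induced four-cycle. We call an edge $uv$ of $G\in\F_n$ \emph{removable} if $N(u)\cap N(v)$ is a clique, so that $G-uv\in\F_n$. Let $A$ be the graph of removable edges and $A(v)$ the neighbourhood of $v$ in it. After $uv$ is deleted, another removable edge stays removable unless $u$ and $v$ are both common neighbours of its ends. We may therefore delete any set of removable edges at one vertex, or at two non-adjacent vertices.

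Put $\tau=\lceil L^{b+6}\rceil$ and $k=\lceil C(\nu L^{2/3}+\sqrt{nw})\rceil$, where $C$ is a large constant. Call $G$ \emph{good} if $|A(u)\cap N(v)|\le\tau$ for all $u\ne v$.

\begin{lemma}\label{lem:removable}
Under the Gibbs measure on $\B_n$, w.h.p.\ $G$ is good and has at most $7kn$ removable edges. The same holds for the Gibbs measure on the $C_4$-free members of $\B_n$, all of whose edges are removable.
\end{lemma}
\begin{proof}
We use switchings. Suppose that each graph $H$ determines a family $\mathcal R(H)$ of sets of pairs. Whenever $F\subseteq G$ can be deleted, $\P(G)=w^{|F|}\P(G-F)$. So the expected number of deletable $F$ with $F\in\mathcal R(G-F)$ is at most the expected weight of $\mathcal R(G)$.

\textbf{Common neighbours.}
Deleting $\tau$ removable edges from $u$ to $N(v)$ shows that $G$ fails to be good with probability at most $n^2(\e w\Delta/\tau)^\tau=o(n^{-2})$.

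Next, suppose that non-adjacent vertices $u,u'$ have seven common neighbours $y_1,\dots,y_7$ in $A$. These form a clique. Delete the twelve edges from $u,u'$ to $y_2,\dots,y_7$. The other eight vertices remain adjacent to $y_1$, so this event has probability at most $n\Delta^8w^{12}=o(1)$. Thus w.h.p.
\begin{equation}\label{eq:six}
|A(u)\cap A(u')|\le6\quad\text{for all distinct non-adjacent }u,u'.
\end{equation}

\textbf{Independent sets of removable edges.}
Call $uv\in A$ \emph{crowded} if both $A(u)\cap N(v)$ and $A(v)\cap N(u)$ have at least two elements. Choose distinct $v'$ and $u'$ from these two sets, respectively. Then $u'v'$ is an edge, and in $G-uv$ we have $u\in A(v')\cap N(u')$ and $v\in A(u')\cap N(v')$. A good graph has at most $n\Delta\tau^2$ such pairs $uv$. Hence the expected number of crowded edges is $\tilde\bigO(n)$, and w.h.p.\ there are at most $kn$.

Let $I(v)$ be the lexicographically first maximum independent set of $G[A(v)]$. It depends only on $G[N(v)]$. Every removable edge that is not crowded can be written as $uv$, where $u$ has degree at most one in $G[A(v)]$. So w.h.p.
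\begin{equation}\label{eq:AI}
m(A)\le kn+2\sum_v|I(v)|.
\end{equation}

\textbf{Popular vertices.}
Call $u$ \emph{popular} if it lies in at least $2k$ of the sets $I(y)$. Suppose that $G$ is good and satisfies~\eqref{eq:six}, and that $R\subseteq I(v)$ consists of $k$ popular vertices. Let $H$ be obtained by deleting the edges from $v$ to $R$. For $u\notin N_H[v]$, put
\[
J_u=\{y\notin N_H[v]:u\in I_H(y)\}.
\]
These sets are determined by $H$ and $v$, and they have three properties.

First, if $y\in J_u$, then $u$ and $y$ are not both in $R$. So $v$ is not their common neighbour in $G$, and $uy$ is removable in $G$ too. By~\eqref{eq:six}, $|J_u\cap J_{u'}|\le6$ for $u\ne u'$.

Second, $I_H(y)=I_G(y)$ for $y\notin N_G[v]$. As $G$ is good, $|J_u|\ge2k-\tau-1\ge k$ for $u\in R$.

Third, $R$ is a packing. Indeed, if $y\in J_u\cap J_{u'}$ for distinct $u,u'\in R$, then $vuyu'$ is an induced four-cycle of $G$.

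By Lemma~\ref{lem:KW}, the packings of sets $J_u$ of size at least $k$ have weight at most $\exp(\bigO(nL^2/k^2+nw/k))\le\e^{k/2}$ at $\e w$. So those with $k$ elements have weight at most $\e^{-k/2}$ at $w$. It follows that w.h.p.\ no $I(v)$ contains $k$ popular vertices. Then $\sum_v|I(v)|\le3kn$, and~\eqref{eq:AI} completes the proof. The same switchings are valid in the $C_4$-free family.
\end{proof}

The edges that are not removable are handled by counting. Let $G_0$ be a maximal $C_4$-free subgraph of $G\in\B_n$, chosen by a fixed rule. Every other edge $f$ of $G$ closes a four-cycle with three edges of $G_0$, and this cycle has a diagonal $g$ in $G$. The ends of $g$ are joined by a $2$-path (a path of length two) in $G_0$, and those of $f$ by a $2$-path in $G_0+g$. Note also that at most $n\Delta^2$ pairs are joined by a $2$-path in $G$.

\begin{lemma}\label{lem:forced}
For every graph $H$, the sum of $w^{m(G)-m(H)}$ over all $G\in\B_n$ with $A\cup G_0\subseteq H\subseteq G$ is at most $\e^{o(\nu^4)}$.
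\end{lemma}
\begin{proof}
Let $P=G\setminus H$. If the ends of $f\in P$ are not joined by a $2$-path in $H$, then the diagonal $g$ above lies in $P$, and we call it the parent of $f$. Parents have no parent, so at least $|P|/2$ edges of $P$ are not parents.

Each $uv\in P$ has two non-adjacent common neighbours. Fix two, and call the four edges joining them to $u$ and $v$ its witnesses. A digraph with out-degrees at most four has an independent set containing a ninth of its vertices. So there is a set $P'$ of at least $|P|/18$ non-parents, none of which is a witness of another.

We reveal $P\setminus P'$ by repeatedly testing the pairs joined by a known $2$-path. This takes at most $n\Delta^2$ tests. Then, starting from $G-P'$, we repeatedly take the first induced four-cycle and add a diagonal that belongs to $G$. All witnesses of $P'$ are present, so this stops only at $G$. Thus $P'$ is determined by $|P'|$ binary choices. Since $w^{|P|}\le w^{\frac{41}{40}|P\setminus P'|}w^{|P'|/2}$, the sum is at most
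\[
\exp\big(w^{41/40}n\Delta^2\big)\sum_{j\ge0}(2\sqrt w)^j=\e^{o(\nu^4)}.\qedhere
\]
\end{proof}

\subsection{Exposing the vertices in random order}

Let $\lambda_0=\nu^{-1}L^{-4b-20}$ and $\lambda=\min\{w,\lambda_0\}$. In this subsection, $d=d(n,\lambda)$ and $\Lambda=d^3/n$, so that $\lambda=(d/n)\e^\Lambda$. Note that $d\sim d(n,w)$. Put $\eta=0$ if $w\le\lambda_0$, and $\eta=L^{-2/3}$ otherwise.

For $G\in\B_n$, let $G'=A\cup G_0$ and let $z_ud$ be the degree of $u$ in $G'$. The \emph{core} of $G$ is the set of vertices with $\eta z_u>1$. It is empty when $w\le\lambda_0$. The next lemma gives the sharp upper bound, together with a penalty for every vertex of the core.

\begin{lemma}\label{lem:exposure}
For every set $S$, the good graphs in $\B_n$ with core $S$ have weight at most
\[
Z^\Delta_{|S|}(2w)\exp\Big(\Phi(n,w)-\frac{|S|\,d\Lambda}5+o(nd)\Big).
\]
\end{lemma}
\begin{proof}
Fix the numbers $z_u$, at the cost of a factor $n^n$. Fix also $G[S]$ and $G'[S]$, which accounts for the factor $Z^\Delta_{|S|}(2w)$.

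\textbf{New weights.}
Give all vertices independent uniform times $t_v\in[0,1]$, and put $Y_v=\{y:t_y<t_v\}$. Every edge of $G'$ not inside $S$ can be written uniquely as $uv$ with $v\notin S$ and $u\in S\cup Y_v$. Let $t_0=L^{-b-2}$ and define
\[
a_v=\frac\Lambda d\Big(t_v+\frac\eta{t_v}\Big)\mathbf 1_{\{t_v\ge t_0\}},\qquad
w_{uv}=\min\Big\{\lambda,\ \frac dn\exp(a_vt_vz_ud)\Big\}.
\]
We replace the weight $w$ of these edges by $w_{uv}$. This costs a factor $\e^\Xi$, where $\Xi$ is the sum of $\log(w/w_{uv})$ over them. Write $\log(w/\lambda)=\gamma\Lambda$. Then $\gamma=0$ if $\eta=0$, and $\gamma=o(\eta)$ otherwise. For $t_v\ge t_0$,
\[
\log(w/w_{uv})=\Lambda\big[\gamma+\big(1-(t_v^2+\eta)z_u\big)_+\big].
\]
The positive part vanishes for $u\in S$. Edges with $t_v<t_0$ add at most $t_0n\Delta\Lambda=o(nd)$ to the mean of $\Xi$. Let $\theta_u$ be the proportion of the $G'$-neighbours of $u$ that lie outside $S$. We obtain
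\[
\E\,\Xi\le d\Lambda\sum_{u\notin S}\Big[\theta_u\Big(g(z_u)+\frac{\gamma z_u}2\Big)+(1-\theta_u)\gamma z_u\Big]+o(nd),
\qquad g(z)=z\int_0^1t\big(1-(t^2+\eta)z\big)_+\,dt .
\]
For $z\le1/(1+\eta)$ we have $g(z)=z/2-(1+2\eta)z^2/4$, and hence
\[
g(z)+\frac{\gamma z}2\le\frac{(1+\gamma)^2}{4(1+2\eta)}.
\]
For $z\ge1/(1+\eta)$ with $\eta z\le1$ we have $g(z)=(1-\eta z)^2/4$. The same bound holds there, trivially if $\eta=0$ and by convexity otherwise. Finally, $\gamma z_u=o(1)$ for $u\notin S$. Since $\Lambda\eta^2\log L=o(1)$, we find
\begin{equation}\label{eq:Xi}
\E\,\Xi\le(n-|S|)\,d\Lambda\Big(\frac14+\frac\gamma2-\frac\eta2\Big)+o(nd).
\end{equation}
Similarly, using $n^2\Lambda^2/d^2=nd\Lambda$,
\begin{equation}\label{eq:aY}
\E\sum_v\frac{a_v^2|Y_v|}2\le nd\Lambda\int_{t_0}^1\frac{(t^2+\eta)^2}{2t}\,dt\le nd\Lambda\Big(\frac18+\frac\eta2\Big)+o(nd).
\end{equation}

Changing one time changes the sums in~\eqref{eq:Xi} and~\eqref{eq:aY} by $\tilde\bigO(\nu)$. By the bounded differences inequality, both estimates hold w.h.p.\ without the expectation. By Hoeffding's inequality, w.h.p.\ also
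\begin{equation}\label{eq:deg}
|N_{G'}(u)\cap Y_v|\ge t_vz_ud-L\sqrt\Delta\qquad\text{for all }u,v.
\end{equation}
We can therefore fix times for which the graphs satisfying all three estimates carry at least half of the weight. We count only these graphs.

\textbf{Revealing the graph.}
Take the vertices $v\notin S$ in the order of their times. When we reach $v$, the graph $G'[S\cup Y_v]$ is known. Put $J_u=N_{G'}(u)\cap Y_v$ for $u\in S\cup Y_v$. Let $I_v$ be a maximal packing contained in $N_{G'}(v)\cap(S\cup Y_v)$.

Call the other $G'$-edges from $v$ to $S\cup Y_v$ \emph{exceptional}. An exceptional edge $vu'$ lies on a four-cycle $vuyu'$ with $u\in I_v$ and $y\in J_u\cap J_{u'}$. Choose a diagonal of this cycle in $G$. Let $F$ be the set of all exceptional edges, and let $D$ be the set of chosen diagonals outside $G'\cup G[S]$. As $|D|\le|F|$, these edges have weight at most
\[
\lambda^{|F|}w^{|D|}\le(\lambda w)^{(|F|+|D|)/2}.
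\]

At the turn of $v$, we reveal $I_v$. We then repeatedly test the untested pairs that are joined by a known $2$-path, for membership in $F$ or $D$. This finds every exceptional edge $vu'$. Indeed, its diagonal is either known or joined by a known $2$-path, and once the diagonal is known, $v$ and $u'$ are joined by a known $2$-path. All tests together contribute at most $\exp(2\sqrt{\lambda w}\,n\Delta^2)=\e^{o(\nu^4)}$. At the end we know $G'\cup G[S]\cup D$, and the rest of $G$ contributes $\e^{o(\nu^4)}$ by Lemma~\ref{lem:forced}.

\textbf{The weight of the packings.}
As $G$ is good and $G_0$ is $C_4$-free, two vertices have at most $2\tau+1$ common neighbours in $G'$. Suppose that $u\ne u'$ have two, say $y$ and $y'$. One of the four edges is in $A$, and after relabelling it is $uy'$. Orient the pair from $u$ to $u'$. Either $u'\in N(u)$, or $yy'$ is an edge and $y'\in A(u)\cap N(y)$. So every out-degree is at most $\Delta+\Delta\tau(2\tau+1)$.

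It follows that Lemma~\ref{lem:packing} applies with $\kappa=\bigO(\lambda\Delta\tau^3)=o(1)$. By~\eqref{eq:deg} and $a_v=\tilde\bigO(1/\nu)$, we have $w_{uv}\e^{-a_v|J_u|}\le(1+o(1))d/n$. So the options for $I_v$ have weight at most
\[
\exp\Big((1+o(1))\frac dn\big(|S|+|Y_v|\big)+\frac{a_v^2|Y_v|}2\Big).
\]

\textbf{Conclusion.}
Multiplying over $v$ and using~\eqref{eq:Xi} and~\eqref{eq:aY} gives the exponent
\[
\frac{nd}2+\frac38nd\Lambda+\frac{nd}2\log\frac w\lambda-|S|\,d\Big(\big(\tfrac14-o(1)\big)\Lambda-2\Big)+o(nd).
\]
The first three terms sum to $\varphi(nd/2)+(nd/2)\log w$, which is at most $\Phi(n,w)$. If $S\ne\emptyset$, then $\Lambda\sim L/3$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gas}]
For $w\le\lambda_0$, both parts follow from Lemmas~\ref{lem:lower}, \ref{lem:removable} and~\ref{lem:exposure}. Let $w>\lambda_0$.

\textbf{Part (ii).}
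By Lemma~\ref{lem:removable}, we may restrict to graphs with $m(A)\le7kn$. First reveal $G_0$. By the same lemma, the $C_4$-free graphs in $\B_n$ have weight at most $2(w/\lambda_0)^{7kn}Z_n^\Delta(\lambda_0)$. Next reveal $A\setminus G_0$ and one diagonal for each of its edges, by testing pairs joined by known $2$-paths. These are at most $14kn$ edges, so they contribute at most $(w/\lambda_0)^{14kn}\exp(\lambda_0n\Delta^2)$. Lemma~\ref{lem:forced} covers the rest. Hence
\begin{equation}\label{eq:compare}
\log Z_n^\Delta(w)\le\log Z_n^\Delta(\lambda_0)+\bigO(kn\log L),
\end{equation}
which proves Part~(ii).

\textbf{Part (i), upper bound.}
Now $k=\bigO(\nu L^{7/8})$. Jensen's inequality and~\eqref{eq:compare} give
\[
\E\,m(G)\le\log\frac{Z_n^\Delta(\e w)}{Z_n^\Delta(w)}=\bigO(kn\log L).
\]
The core has at most $2\eta\,m(G)/d$ vertices, so w.h.p.\ it has at most $n'=\lfloor nL^{-1/9}\rfloor$. Disjoint unions create no induced four-cycles and preserve degrees. Together with Part~(ii), this gives, for $s\le n'$,
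\[
\log Z_s^\Delta(2w)\le\frac{2s}{n'}\log Z_{n'}^\Delta(2w)=o(s\nu L^{4/3})=o(sd\Lambda).
\]
The upper bound follows by summing Lemma~\ref{lem:exposure} over all $S$ with $|S|\le n'$.

\textbf{Part (i), lower bound.}
Convexity in $\log w$ gives $\log Z_n^\Delta(w)\ge2\log Z_n^\Delta(\lambda_0)-\log Z_n^\Delta(\lambda_0^2/w)$. By the case already proved and~\eqref{eq:linear}, the right-hand side is $\Phi(n,w)+o(m_1)$.
\end{proof}

For $n'\le n/L$, monotonicity and Part~(i) give $\log Z^\Delta_{n'}(w)=\bigO(\nu^4)=o(m_1)$ in the range of that part. So the proposition implies, for all $0\le n'\le n$,
\begin{equation}\label{eq:gasN}
\log Z_{n'}^\Delta(w)\le\Phi(n',w)+
\begin{cases}
o(m_1)&\text{if }\nu^{-1}\le w\le\nu^{-1}L^{7/4},\\
o(\Psi(n,w))&\text{if }\nu^{-1}L^{7/4}\le w\le\nu^{-1}L^5.
\end{cases}
\end{equation}

\section{The vertices of large degree}\label{sec:hubs}

Recall $T$ and $\F_n^*$ from Section~\ref{sec:cited}. From now on, we take
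\[
\Delta=\nu T^{20},\qquad h=2n/T^{19},\qquad k=\lceil\nu/T\rceil .
\]
Thus $h/k^2\le2\nu T^{-17}$ and $nkL=o(\nu^4)$. A graph in $\F_n^*$ has at most $h$ vertices of degree above $\Delta$, and its cliques have at most $\nu^2T$ vertices. The first lemma says that a vertex of small degree gains no more from these $h$ vertices than it would from the best clique among them.

\begin{lemma}\label{lem:hub}
Fix graphs on disjoint sets $Q$ and $U$, where $|Q|\le h$ and $|U|\le n$. Suppose that the graph on $Q$ has no induced $C_4$ and no clique larger than $\nu^2T$, and that the graph on $U$ has maximum degree at most $\Delta$. Give each pair $(u,x)\in U\times Q$ a weight $w_{ux}\le T/\nu$. Let $\Omega_u$ be the maximum of $\sum_{x\in K'}w_{ux}$ over the cliques $K'\subseteq Q$.

Consider the sets of edges between $U$ and $Q$ for which no two non-adjacent vertices of $U$ have two non-adjacent common neighbours in $Q$. Their total weight is at most
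\[
\exp\Big(\sum_{u\in U}\Omega_u+\bigO\big(kL|U|+\nu^4T^{-13}\big)\Big).
\]
\end{lemma}
\begin{proof}
Let $Z(t)$ be the weight of this family when all $w_{ux}$ are multiplied by $t\in(0,1]$, and consider its Gibbs measure. The family is closed under deleting edges. So each edge has conditional probability at most $tw_{ux}$ given all the others. Let $S_u\subseteq Q$ be the set of neighbours of $u$. For $x\in Q$, let $J_{u,x}$ consist of the first $k$ elements of $S_u\setminus N[x]$, if there are that many.

With probability $1-o(n^{-2})$, the following two statements hold.
\begin{enumerate}[(a)]
\item $|S_u\cap K'|\le t\Omega_u+k$ for all $u$ and all cliques $K'\subseteq Q$. This follows from Chernoff's bound and Farber's theorem, since $\Omega_u\le\nu T^2$.
\item $|J_{u,x}\cap J_{u',x}|\le T$ for all $x$ and $u\ne u'$. Indeed, given $S_u$, the size of $J_{u,x}\cap S_{u'}$ is dominated by a binomial variable with mean at most $2$.
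\end{enumerate}

Let $I_x$ be the set of $u$ for which $x\in S_u$ and $J_{u,x}$ is defined. The sets $J_{u,x}$ do not depend on the edges from $U$ to $x$, and they are disjoint for non-adjacent $u,u'\in I_x$. Condition on the other edges, and suppose that~(b) holds for $x$. Each value $I$ of $I_x$ has probability at most $(T/\nu)^{|I|}$. Lemma~\ref{lem:KW} with $\mu=T$ and $D=\Delta$ then gives, for the conditional means,
\[
\E|I_x|\le\log\E\,\e^{|I_x|}=\bigO(T^{22}h/k^2)=\bigO(\nu T^5).
\]

The remaining edges at $u$ go to $R_u=\{x\in S_u:|S_u\setminus N[x]|<k\}$. Take a maximal matching of non-edges in $R_u$, and let $xx'$ be one of them. Each of the others contains a non-neighbour of $x$ or $x'$, because there is no induced $C_4$. So the matching has at most $2k$ members. The unmatched vertices form a clique, and~(a) gives $|R_u|\le t\Omega_u+5k$.

The expected number of edges, which equals $t\,\partial_t\log Z(t)$, is thus at most $t\sum_u\Omega_u+5k|U|+\bigO(\nu^4T^{-14})$. We divide by $t$, integrate over $[n^{-2},1]$ and use $\log Z(n^{-2})\le1$.
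\end{proof}

\begin{proposition}\label{prop:decouple}
One can assign to every $G\in\F_n^*$ a partition $(K,B,X)$, where $K$ is a clique and $G[X]$ has maximum degree at most $\Delta$, such that the following holds. Let $n^{-1}\le w\le\nu^{-1}L^5$ and $0\le\sigma\le1/2$. Fix $K$, $B$, $X$ and $G[X]$. Give every pair $f$ that lies inside neither $K$ nor $X$ a weight $w_f$ with $|w_f-w|\le\sigma w$. Then the possible sets of edges among these pairs have total weight at most
\[
\exp\Big(\sum_{f\in K\times B}w_f+\bigO\big(\sigma^2\Psi(|B|,w)\big)+o(\nu^4)\Big).
\]
\end{proposition}
\begin{proof}
\textbf{The partition.}
Let $Q$ be the set of vertices of degree above $\Delta$, and $U_0$ the set of those with degree in $(\nu T^4,\Delta]$. Then $|Q|\le h$ and $|U_0|\le2n/T^3$. Let $K$ be a maximum clique in $Q$, and $K_1$ a maximum clique in $Q\setminus K$.

Greedily choose vertices $u\notin Q\cup U_0$ and $k$-element sets $J_u\subseteq N(u)\cap Q$, any two of which share at most $T$ elements, until no further choice is possible. Let $B_0$ be the set of chosen vertices. Put $B=B_0\cup(Q\setminus K)$, and let $X$ be the complement of $Q\cup B_0$. Divide $B_0$ into $r=\lceil T^6\rceil$ parts $U_1,\dots,U_r$ of size at most $2n/T^6$.

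We fix all these sets, including the $J_u$, at the cost of a factor $n^{\bigO(nk)}=\e^{o(\nu^4)}$. We reveal the edges in four stages. All weights are at most $T/\nu$.

\textbf{Edges inside $Q$ and inside the parts.}
The clique $K_1$ has weight at most $(2w)^{\binom{|K_1|}2}$. The other pairs in $Q$ that meet $K\cup K_1$ contribute at most $\exp(2\nu T^2h)=\e^{o(\nu^4)}$. By~\eqref{eq:crude}, the rest of $G[Q]$ and the graphs $G[U_1],\dots,G[U_r]$ contribute at most
\[
\exp\big(Th^{4/3}+rT(2n/T^6)^{4/3}\big)=\e^{o(\nu^4)}.
\]
The graph $G[U_0]$ is known, since $U_0\subseteq X$.

\textbf{Edges from $U_0,\dots,U_r$ to $Q$.}
We apply Lemma~\ref{lem:hub} to each $U_i$. The error terms sum to $o(\nu^4)$, and so do the $\Omega_u$ with $u\in U_0$. A clique of $Q$ with $j$ vertices outside $K$ has $j\le|K_1|$ and misses at least $j$ vertices of $K$. Hence
\[
\sum_{u\in B_0}\Omega_u\le\sum_{f\in K\times B}w_f+2\sigma w|K_1||B|.
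\]

\textbf{Edges from $X\setminus U_0$ to $Q$.}
Let $v\in X\setminus U_0$, and let $R\subseteq N(v)\cap Q$ have at least $k$ elements. Some $J_u$ contains more than $T|R|/(8k)$ of them. Otherwise a random $k$-subset of $R$ would meet a given $J_u$ in more than $T$ elements with probability at most $(\e/8)^T<1/n$, and $v$ could have been chosen.

Applying this repeatedly, we cover all but $k$ elements of $N(v)\cap Q$ by $\bigO(kL/T)$ of the sets $J_u$. So the options for $N(v)\cap Q$ have weight at most $\exp(\bigO(kL+k^2L/\nu))=\e^{\bigO(kL)}$. This stage contributes $\e^{o(\nu^4)}$.

\textbf{The remaining edges at $B_0$.}
Let $1\le i\le r$ and $v\notin Q\cup U_i$. The set $N(v)\cap Q$ is now known. Fewer than $j=\lceil4\Delta/k\rceil=\tilde\bigO(1)$ vertices $u$ have $|J_u\cap N(v)|\ge k/2$, because $jk/2-j^2T>\Delta$. These vertices contribute at most $2^j$.

For the other $u\in U_i$, consider the sets $J_u\setminus N(v)$. They are disjoint for non-adjacent $u,u'\in N(v)$. By Lemma~\ref{lem:KW} with $\mu=T$ and $D=\nu T^4$, the options for $N(v)\cap U_i$ have weight $\exp(\bigO(\nu T^{-11}))$. There are at most $nr$ pairs $(v,i)$, so this stage also contributes $\e^{o(\nu^4)}$.

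\textbf{Conclusion.}
It remains to maximise over $|K_1|$, which gives
\[
2\sigma w|K_1||B|-\binom{|K_1|}2\log\frac1{2w}\le\bigO\big(\sigma^2\Psi(|B|,w)\big)+\bigO(nL).\qedhere
\]
\end{proof}

From now on, $(K,B,X)$ denotes this partition. Given $w$ and $x=|K\cup B|$, put $\ell=wx/\log(1/w)$. For $0<\delta<1$, call $G$ \emph{$\delta$-typical} if
\begin{itemize}
\item $\big||K|-\ell\big|\le\delta\ell$;
\item there are at most $\delta\Psi(x,w)$ stray edges;
\item $\big|m(K,B')-w|K||B'|\big|\le\delta\Psi(x,w)$ for all $B'\subseteq B$.
\end{itemize}

\begin{corollary}\label{cor:decouple}
Let $n^{-1}\le w\le\nu^{-1}L^5$. Fix $X$ with $|X|=n-x$, and fix $G[X]$. The sum of $w^{m(G)-m(X)}$ over the corresponding $G\in\F_n^*$ is at most $\exp(\Psi(x,w)+o(\nu^4))$. Over those that are not $\delta$-typical, it is at most $\exp((1-c_\delta)\Psi(x,w)+o(\nu^4))$, where $c_\delta>0$ depends only on $\delta$.
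\end{corollary}
\begin{proof}
Write $\Psi=\Psi(x,w)$. We may assume that $x>0$, and we may fix $K$ and $B'$. The first claim, and the second for graphs with $||K|-\ell|>\delta\ell$, follow from Proposition~\ref{prop:decouple} with $\sigma=0$ and the identity
\[
\binom{|K|}2\log w+w|K|x=\Psi\Big(1-\Big(\frac{|K|}\ell-1\Big)^2\Big)+\bigO(nL).
\]
Otherwise $w|K||B'|\le4\Psi$. Multiply the weights of the stray pairs by $1+\sigma$, or those of $K\times B'$ by $1\pm\sigma$. The proposition and Markov's inequality show that a violation of either remaining condition costs a factor $\exp(-\sigma\delta\Psi+\bigO(\sigma^2\Psi))$. Take $\sigma$ to be a small multiple of $\delta$.
\end{proof}

\section{The subcritical regime ($p<p_c$)}\label{sec:sub}

Let $Z_n^*(w)$ be the weight of $\F_n^*$. By Section~\ref{sec:cited}, $Z_n^*(w)\sim Z_n(w)$ in the range of Theorem~\ref{thm:ER}. Since $w=p(1+\bigO(p))$, we may replace $p$ by $w$ in $d$, $\Phi$ and $\Psi$. Corollary~\ref{cor:decouple} gives
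\begin{equation}\label{eq:master}
\log Z_n^*(w)\le\max_{0\le x\le n}\big\{\log Z^\Delta_{n-x}(w)+\Psi(x,w)\big\}+o(\nu^4).
\end{equation}
As $\Phi(n,w)/n$ increases with $n$, we have for $x=\alpha n$ that
\begin{equation}\label{eq:mix}
\Phi(n-x,w)+\Psi(x,w)\le(1-\alpha)\Phi(n,w)+\alpha^2\Psi(n,w).
\end{equation}
For $w=\nu^{-1}L^{\bigO(1)}$, the definition of $p_c$ and~\eqref{eq:linear} give
\begin{equation}\label{eq:ratio}
\Psi(n,w)\sim(w/p_c)^2\,\Phi(n,w).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ER}~(i)]
Proposition~\ref{prop:gas} gives $\log Z_n(w)\ge\Phi(n,w)-o(nd)$. For the upper bound we use~\eqref{eq:master}. If $w\le\nu^{-1}$, then $\Psi(x,w)=o(\nu^4)$ and $Z^\Delta_{n-x}(w)\le Z_n^\Delta(w)$. If $w\ge\nu^{-1}$, we apply~\eqref{eq:gasN}, \eqref{eq:mix} and~\eqref{eq:ratio}. In both cases, $\log Z_n^*(w)\le\Phi(n,w)+o(nd)$.

This upper bound also holds at $\e^sw$ for small fixed $s$. The asymptotics of $\rv{M}_{n,p}$ then follow from~\eqref{eq:tilt} and the exponential Markov inequality.
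\end{proof}

\section{The supercritical regime ($p>p_c$)}\label{sec:super}

\begin{proof}[Proof of Theorem~\ref{thm:ER}~(ii)]
Write $\Psi=\Psi(n,w)$. The split graphs with a given clique of size $\ell=\lfloor nw/\log(1/w)\rfloor$ have weight
\[
w^{\binom\ell2}(1+w)^{\ell(n-\ell)}=\e^{(1+o(1))\Psi}.
\]
By~\eqref{eq:ratio}, $\Phi(n,w)\le\Psi/(1+\varepsilon)$. By Corollary~\ref{cor:decouple}, \eqref{eq:gasN} and~\eqref{eq:mix}, the graphs in $\F_n^*$ with $|K\cup B|=\alpha n$ have weight at most
\[
\exp\Big(\Big(\frac{1-\alpha}{1+\varepsilon}+\alpha^2+o(1)\Big)\Psi\Big).
\]
The coefficient has its unique maximum on $[0,1]$ at $\alpha=1$. So $\log Z_n(w)\sim\Psi$, and w.h.p.\ $|K\cup B|\sim n$.

The second part of Corollary~\ref{cor:decouple} shows that, for every fixed $\delta$, the graph is w.h.p.\ $\delta$-typical. Hence $|K|\sim3np/L$ and $m(K,B)\sim2\Psi$, the edges between $K$ and $B$ are evenly spread, and there are $o(\Psi)$ stray edges.

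Finally, the same upper bound gives $\log Z_n^*(\e^sw)\le(\e^{2s}+o(1))\Psi$ for small fixed $s$. Therefore w.h.p.\ $\rv{M}_{n,p}\sim2\Psi\sim3n^2p^2/L$.
\end{proof}

\section{The coexistence regime and its two thresholds}\label{sec:uniform}

We now prescribe the number of edges. Note that $\F_{n,m}\subseteq\F_n^*$ for $m\le\nu^4L^4$. Our lower bounds come from disjoint unions of a graph with small degrees and a split graph.

Let $x=nL^{\bigO(1)}$ and $j=\nu^4L^{\bigO(1)}$. Taking a clique of size $\ell=\lfloor\sqrt{3j/L}\rfloor$ shows that the number of split graphs with $x$ vertices and $j$ edges is at least
\begin{equation}\label{eq:split}
\binom{\ell(x-\ell)}{j-\binom\ell2}=\exp\Big(\frac j2\log\frac{3\e x^2}{jL}+o(j)\Big).
\end{equation}
Next, let $n/4\le n'\le n$, and let $w=\Omega(n^{-2/3})$ satisfy $w=\bigO(\nu^{-1}L^{5/3})$. By Proposition~\ref{prop:gas} and the remark after~\eqref{eq:tilt}, there is an integer $j\sim n'd(n',w)/2$ with
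\begin{equation}\label{eq:popular}
|\F_{n',j}|\,w^j\ge\exp\big(\Phi(n',w)-o(j)\big).
\end{equation}

\subsection{Size of the condensate}

\begin{proof}[Proof of Theorems~\ref{thm:condensate} and~\ref{thm:count}]
Put $m'=m-m_1=\Theta(m)$ and $\rho=m'/\Phi_*$, so that $\rho=\Omega(1/L)$. Define
\[
f(\alpha)=\rho\log\alpha+(1-\alpha)^{4/3}-1,\qquad
E=\varphi(m_1)+\frac{m'}2\log\frac{3\e n^2}{m'L}.
\]
Since $2m_1^4/n^4+\Phi_*=m_1L/3$, Theorem~\ref{thm:count} states that $\log|\F_{n,m}|=E+\Phi_*f(\alpha_m)+o(m)$.

\textbf{The maximum of $f$.}
The stationary points of $f$ solve $\alpha(1-\alpha)^{1/3}=3\rho/4$. The left-hand side increases up to $\alpha=3/4$ and then decreases. So the only candidates for the maximum are the smaller solution and $\alpha=1$. Moreover, $\max f>f(1)=-1$ exactly when $\rho<\rho_c$. Hence $\alpha_m$ is the unique maximiser. We note that $\alpha_m=\Theta(\min\{\rho,1\})$ and $\alpha_m\le2\rho$. For fixed $\delta>0$,
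\begin{equation}\label{eq:gap}
f(\alpha_m)-f(\alpha)=\Omega(\rho+\alpha)\qquad\text{if }|\alpha/\alpha_m-1|\ge\delta.
\end{equation}
To see this, pass to a subsequence on which $\rho$ converges in $[0,\infty]$. For a positive finite limit, use uniqueness of the maximiser. For $\rho\to\infty$, the term $\rho\log\alpha$ dominates. For $\rho\to0$, the function $f(s\rho)/\rho-\log\rho$ converges locally uniformly to $\log s-4s/3$ and is at most $\log s-s$.

\textbf{Upper bound.}
Let $N_x$ be the number of graphs in $\F_{n,m}$ with $|K\cup B|=x=\alpha n$. For each $x$ we use a different weight,
\[
w_x=\frac{\sqrt{m'L/3}}{x}=\Theta\Big(\frac{\sqrt\rho}{\alpha}\,\nu^{-1}L^{7/6}\Big).
\]
First let $\alpha\ge\alpha_0:=\e^{-3}\alpha_m$. Then $w_x\ge\nu^{-1}$ and $\Psi(x,w_x)\sim m'/2$. If $\rho\le1$, then $w_x=\bigO(\nu^{-1}L^{5/3})$. If $\rho\ge1$, then $w_x=\bigO(\nu^{-1}L^{5/2})$ and $\Psi(n,w_x)=\bigO(m)$. In both cases the error in~\eqref{eq:gasN} is $o(m)$. By~\eqref{eq:linear} and~\eqref{eq:volume},
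\begin{equation}\label{eq:value}
\Phi(n-x,w_x)+\frac{m'}2-m\log w_x=E+\Phi_*f(\alpha)+o(m+\alpha\Phi_*).
\end{equation}
Corollary~\ref{cor:decouple} thus gives
\begin{equation}\label{eq:Nx}
\log N_x\le E+\Phi_*f(\alpha)+o(m+\alpha\Phi_*).
\end{equation}
For the graphs that are not $\delta$-typical at $w_x$, the bound is smaller by $\Omega(m)$.

For $\alpha<\alpha_0$ we use the weight $w_{\alpha_0n}$, together with $Z^\Delta_{n-x}\le Z_n^\Delta$ and the monotonicity of $\Psi$ in $x$. Since $1-(1-\alpha_m)^{4/3}\le\frac43\alpha_m\le\frac83\rho$, this gives
\begin{equation}\label{eq:smallx}
\log N_x\le E+m'\log\alpha_0+o(m)\le E+\Phi_*f(\alpha_m)-m'/3+o(m).
\end{equation}

\textbf{Lower bound.}
Let $x=\lfloor\alpha_mn\rfloor$. If $m<m_2$, apply~\eqref{eq:popular} with $n'=n-x$ and $w=w_x$. It yields $j\sim m_1(1-\alpha_m)^{4/3}$. If $m>m_2$, put $j=0$. In both cases $j=m_1+o(m)$, because $m_1\alpha_m=\bigO(m/L)$.

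By~\eqref{eq:split}, the split graphs with $x$ vertices and $m-j\sim m'$ edges have weight at least $\exp(m'/2-o(m))$ at $w_x$. Taking disjoint unions and using~\eqref{eq:value}, we obtain
\[
\log|\F_{n,m}|\ge E+\Phi_*f(\alpha_m)-o(m).
\]

\textbf{Conclusion.}
Together with~\eqref{eq:gap}, \eqref{eq:Nx} and~\eqref{eq:smallx}, this proves Theorem~\ref{thm:count}. It also shows that, for every fixed $\delta$, w.h.p.\ $|x/(\alpha_mn)-1|\le\delta$ and the graph is $\delta$-typical at $w_x$. Thus $|K|\sim w_xx/\log(1/w_x)\sim\sqrt{3m'/L}$ and $m(K,B)\sim w_x|K|x\sim m'$. The other conditions of a condensate decomposition also follow from typicality, which proves Theorem~\ref{thm:condensate}.
\end{proof}

The assumption $|m-m_2|\ge\varepsilon m_2$ was needed only in~\eqref{eq:gap}, to locate $x$. If $m=\Theta(m_2)$, the errors in~\eqref{eq:Nx} are $o(m)$ for every $x$, and the lower bound applies at any maximiser of $f$. So the graph is still w.h.p.\ $\delta$-typical. Hence, for all $(1+\varepsilon)m_1\le m\le\nu^4L^4$, w.h.p.
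\begin{equation}\label{eq:mX}
m(X)=m_1+o(m)\quad\text{and there are $o(m)$ stray edges.}
\end{equation}

\subsection{Distance to the split graphs}

\begin{lemma}\label{lem:below}
Let $\nu^4\le m\le2m_1$ and $j_*=\min\{m,m_1\}$. Then w.h.p.\ the partition of $\rv{U}_{n,m}$ satisfies $m(X)\ge(1-o(1))j_*$.
\end{lemma}
\begin{proof}
Put $R(j)=\frac L3\big(j-j^4/(4m_1^3)\big)$. For $j\le j_*$ we have $\varphi(j)=R(j)+jL/3+o(mL)$.

Consider the graphs with $m(X)=j\le j_*$. For any $w$, there are at most $2^nZ_n^\Delta(w)w^{-j}$ choices for $X$ and $G[X]$. If $j\ge\nu^4$, choose $w$ with $n\,d(n,w)/2=j$, which gives $w=\bigO(\nu^{-1}L^{1/3})$. Otherwise choose $w=n^{-2/3}$. Proposition~\ref{prop:gas} bounds the number of choices by $\exp(R(j)+jL/3+o(mL))$. By Corollary~\ref{cor:decouple} at $w=1/\nu$, there are at most $\nu^{m-j}\e^{o(\nu^4)}$ choices for the other edges. So the number of these graphs is at most
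\[
\exp\big(R(j)+mL/3+o(mL)\big).
\]

For a lower bound, fix $\varepsilon>0$ and apply~\eqref{eq:popular} with $n'=n-\lceil n/L\rceil$ and $j\sim(1-\varepsilon)j_*$. Put a split graph with $m-j$ edges on the other vertices. Using~\eqref{eq:split} and letting $\varepsilon\to0$, we get
\[
\log|\F_{n,m}|\ge R(j_*)+mL/3-o(mL).
\]
Finally, $R'(j)\ge\frac L3(1-j/j_*)$ on $[0,j_*]$. So $R(j_*)-R(j)\ge\delta^2j_*L/6$ whenever $j\le(1-\delta)j_*$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}]
Deleting the stray edges and the edges inside $X$ leaves a split graph. Clearly also $s(G)\le m$.

Conversely, a nearest split graph has at most $2m$ edges, so its clique has $\bigO(\sqrt m)$ vertices. This clique meets only $\bigO(\Delta\sqrt m)=o(m)$ edges of $G[X]$, and all other edges of $G[X]$ must be deleted. Hence $s(G)\ge m(X)-o(m)$.

By passing to subsequences, we may assume that either $m\le(1+o(1))m_1$ or $m\ge(1+\varepsilon)m_1$ for a fixed $\varepsilon>0$. The theorem follows from Lemma~\ref{lem:below} in the first case and from~\eqref{eq:mX} in the second.
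\end{proof}

\appendix
\section{Nomenclature}\label{sec:nomenclature}
\begin{itemize}
\item $L=\log n$, $\nu=n^{1/3}$ and $T=L^c$
\item $w$: weight of an edge, equal to $p/(1-p)$ for the ER graph
\item $\F_n$, $\F_{n,m}$, $\F_n^*$: graphs with no induced $C_4$, those with $m$ edges, and those with at most $\nu^4T$ edges
\item $\B_n$: graphs in $\F_n$ with maximum degree at most $\Delta$
\item $Z_n$, $Z_n^*$, $Z_n^\Delta$: weights of $\F_n$, $\F_n^*$ and $\B_n$
\item $\rv{G}_{n,p}$, $\rv{M}_{n,p}$: the conditioned ER graph and its number of edges
\item $\rv{U}_{n,m}$: uniform element of $\F_{n,m}$
\item $s(G)$: edit distance from $G$ to the split graphs
\item $d$, $\Lambda=d^3/n$, $\Phi$: average degree, mean number of paths of length three between two vertices, and free energy of the disordered phase
\item $\Psi$: free energy of the split phase
\item $A$, $G_0$: removable edges and a maximal $C_4$-free subgraph of $G$
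\item $(K,B,X)$: the clique, the rest of the condensate, and the disordered part
\end{itemize}

\end{document}
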